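\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\db{\overline\partial}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{SKT structures and continuous maps to tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong K\"ahler with torsion (SKT) metrics in arbitrary dimension, with no invariance assumption on the complex structure. We show that on a compact SKT manifold of complex dimension $n$ the cohomology ring forces the existence of holomorphic maps to complex tori. In particular, if the $2n$-fold cup product on $H^1$ is non-zero and has no linear factor, then the manifold is projective of general type. As a consequence, for $n\ge2$ the connected sum of a torus and a solvmanifold carries no SKT structure. For exotic complex structures on the torus itself we obtain an obstruction, but not a classification.
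\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric on a complex manifold $X$ is {\em SKT}, or {\em pluriclosed}, when its fundamental form satisfies
$$
\partial\db\omega=0 .
$$
The $(1,1)$-part of a symplectic form taming the complex structure is such a metric. Fino, Kasuya and Vezzoni \cite{FKV} found obstructions to taming forms and to SKT metrics for several classes of invariant complex structures on solvmanifolds. Their model is the K\"ahler case \cite{BG,Has}, where the topology decides the question for all complex structures at once.

For taming forms the problem is now closed. The Streets--Tian conjecture, that a tamed compact complex manifold is K\"ahler, is proved in \cite{STv}; see \cite{CC} for homogeneous quotients. A compact manifold with both an SKT metric and a balanced metric is also K\"ahler \cite{CZ,CM}. These theorems assume a second geometric structure. It remains to understand what the SKT condition alone imposes on the topology, and when the topology forces an SKT manifold to be K\"ahler.

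A compact surface is K\"ahler exactly when $b_1$ is even \cite{Bu,La}. On a threefold an SKT metric satisfies $\partial\db\omega^{n-2}=0$, so the harmonic maps of Jost and Yau \cite{JY} are available, and Ren and Tang \cite{RT} have given a cohomological K\"ahler criterion. For $n\ge4$ the form $\omega^{n-2}$ need not be $\partial\db$-closed and these methods do not apply. We know of no earlier K\"ahler criterion for SKT manifolds of arbitrary dimension that involves only the cohomology ring.

\medskip
All manifolds below are compact and connected, and $n\geq 2$ is the complex dimension. Our first result produces holomorphic maps from characteristic numbers.

\begin{theorem}\label{todd}
Let $X$ be an SKT manifold. There are a complex torus $A$ and a holomorphic map $\alpha:X\to A$ with the following property. If $k\ge0$ and $a_1,\dots,a_k\in H^1(X,\R)$ satisfy
$$
\int_X a_1\cup\dots\cup a_k\cup \Td(X)\neq0,
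$$
then
$$
H^1(X,\R)=\alpha^*H^1(A,\R)+{\rm span}_\R\langle a_1,\dots,a_k\rangle .
$$
\end{theorem}

For $k=2n$ the complex structure disappears from the hypothesis. Let
$$
\mu_X\in\textstyle\bigwedge^{2n}H_1(X,\R),\qquad \mu_X(a_1,\dots,a_{2n})=\displaystyle\int_Xa_1\cup\dots\cup a_{2n},
$$
be the {\em cup form}. It is non-zero exactly when $X$ has a continuous map of non-zero degree to the real torus $T^{2n}$. In this case we consider its space of linear factors
$$
K(X)=\{e\in H_1(X,\R)\,:\,e\wedge\mu_X=0\}.
$$
Thus $K(X)=0$ means that every hyperplane of $H^1(X,\R)$ contains $2n$ classes with non-zero product. The main result of the paper is the following.

\begin{theorem}\label{main}
Let $X$ be an SKT manifold with $\mu_X\ne0$. The following conditions are equivalent:
\begin{enumerate}
\item[1)] $\dim K(X)\le1$;
\item[2)] $K(X)=0$;
\item[3)] $X$ is projective, and its Albanese map is generically finite onto a subvariety of general type.
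\end{enumerate}
\end{theorem}

Conditions 1) and 2) depend only on the real cohomology ring. For K\"ahler manifolds, topological descriptions of the Albanese map go back to Catanese \cite{Cat}. Here neither a K\"ahler metric nor a single holomorphic $1$-form is given in advance.

\begin{cor}\label{cor}
\ \begin{enumerate}
\item[a)] Let $Y$ be a projective $n$-fold as in {\rm 3)}, for instance a product of curves of genus at least $2$ or a smooth ample divisor in an abelian variety. Every SKT $n$-fold with a continuous map of non-zero degree to $Y$ is projective of general type.
\item[b)] Let $N$ be a closed $2n$-manifold whose fundamental group has a proper subgroup of finite index, for instance a solvmanifold. Then no complex structure on $T^{2n}\#N$ admits an SKT metric.
\item[c)] No complex structure on $(T^{2n-1}\#T^{2n-1})\times S^1$ admits an SKT metric.
\end{enumerate}
\end{cor}

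One would like to know that every SKT manifold with $\mu_X\neq0$ is K\"ahler. We do not prove this when $\dim K(X)\geq2$. In particular we do not decide whether every SKT complex structure on $T^{2n}$ is standard, which is the first case of the problem of \cite{FKV} without invariance. Wang, Yau and Zheng \cite{WYZ} treat the structures that are orthogonal for a flat metric. For arbitrary structures we prove the following weaker statement.

\begin{theorem}\label{tori}
An SKT manifold homotopy equivalent to $T^{2n}$ has at least $n$ linearly independent closed holomorphic forms of even degree, and at least $n$ of odd degree.
\end{theorem}

The proofs replace harmonic maps by the index theorem for families. On an SKT manifold there is a Dirac type operator whose kernel gives holomorphic forms. This is part of Cavalcanti's Hodge theory \cite{Cav}, which builds on work of Bismut \cite{Bis}; we include a direct proof of what we need. We twist the operator by flat line bundles, following Lusztig \cite{Lus}. The idea of obtaining holomorphic forms from a twisted index is due, in the K\"ahler case, to Green and Lazarsfeld \cite{GL} and Gromov \cite{Gr}. The index of the family is supported on a subset of a real torus. We show that this subset lies in finitely many translates of a complex subtorus of $\Pic^0(X)$, and this subtorus yields the map $\alpha$.

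\section{Preliminary results on twisted holomorphic forms}

We put $V=H^1(X,\R)$ and $T=V/H^1(X,\Z)$. We fix closed $1$-forms $a^1,\dots,a^b$ representing a basis of $H^1(X,\Z)$ and identify $V$ with their span. For $a\in V$, let $L_a$ be the trivial Hermitian line bundle with the flat unitary connection
$$
\nabla=d+2\pi i\,a=\partial_a+\db_a .
$$
If $\lambda\in V$ is integral, the function $g_\lambda=\exp(2\pi i\int_{x_0}\lambda)$ identifies $L_{a+\lambda}$ with $L_a$. So $T$ parametrizes these bundles.

\subsection{Jump loci of holomorphic vector bundles}
This subsection holds on every compact complex manifold. Put $W=H^1(X,\mathcal O)$ and represent its elements by a complex vector space of $\db$-closed $(0,1)$-forms. For $\beta\in W$, let $\mathcal L_\beta$ be the trivial bundle with the holomorphic structure $\db+\beta$. These bundles form a holomorphic family over $W$. Define real linear maps
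$$
\begin{aligned}
j&:V\to W, & j(a)&=[2\pi i\,a^{0,1}],\\
c&:W\to H^{1,1}_{BC}(X,\R), & c(\beta)&=[i(\partial\beta-\db\,\overline\beta)].
\end{aligned}
$$
The holomorphic bundle underlying $L_a$ is $\mathcal L_{j(a)}$. The form defining $c(\beta)$, which we also denote by $c(\beta)$, is the curvature form of the constant metric on $\mathcal L_\beta$.

\begin{lemma}\label{pic}
The map $j$ is injective and $\ker c=j(V)$. If $j(a)=i\,j(a')$, then the class $a-ia'$ contains a closed holomorphic $1$-form.
\end{lemma}

\begin{proof}
If $a^{0,1}=\db f$, then $a=\db f+\partial\overline f$, and $da=0$ says that ${\rm Im}\,f$ is pluriharmonic. Hence ${\rm Im}\,f$ is constant and $a$ is exact.

Clearly $c\circ j=0$. Adding $\db f$ to $\beta$, with $f$ real, adds $2i\partial\db f$ to the form $c(\beta)$. So if the class $c(\beta)$ vanishes, we may assume that the form vanishes. Then $\beta-\overline\beta$ is closed and imaginary, and $[\beta]\in j(V)$.

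Finally, if $a^{0,1}-ia'^{0,1}=\db f$, then $a-ia'-df$ is closed and of type $(1,0)$.
\end{proof}

Therefore $T$ is a compact real subgroup of the complex Lie group $\Pic^0(X)=W/j(H^1(X,\Z))$. The map $c$ descends to a proper map on $\Pic^0(X)$ with zero set $T$.

\begin{prop}\label{jump}
Let $\mathcal E$ be a holomorphic vector bundle on $X$ and let
$$
Z=\{a\in T\,:\,H^0(X,\mathcal E\otimes L_a)\ne0\}.
$$
There are a subtorus $T_0\subset T$, with Lie algebra $V_0\subset V$, a complex torus $A$ and a holomorphic map $\alpha:X\to A$ such that $Z$ lies in finitely many cosets of $T_0$ and $V_0=\alpha^*H^1(A,\R)$.
\end{prop}

\begin{proof}
By Grauert's semicontinuity theorem,
$$
\Sigma=\{\beta\in\Pic^0(X)\,:\,H^0(X,\mathcal E\otimes\mathcal L_\beta)\neq0\}
$$
is a closed analytic subset of $\Pic^0(X)$, and $Z=\Sigma\cap T$. Fix a Gauduchon metric $\gamma$, so that $\partial\db\gamma^{n-1}=0$, and put $\deg\beta=\int_Xc(\beta)\wedge\gamma^{n-1}$.

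\medskip
\noindent{\em Step $1$: the function $\deg$ is bounded below and proper on $\Sigma$.}
Compactness statements of this kind are familiar in non-K\"ahler gauge theory (cf.\ \cite{Tel}). Choose a Hermitian metric on $\mathcal E$ and a constant $C$ such that its curvature is at most $C\gamma\otimes{\rm Id}$ in the sense of Griffiths. If $s$ is a non-zero holomorphic section of $\mathcal E\otimes\mathcal L_\beta$, then
$$
P=c(\beta)+C\gamma+i\partial\db\log|s|^2
$$
is a positive current. Its mass is
$$
\int_XP\wedge\gamma^{n-1}=\deg\beta+C\int_X\gamma^n,
$$
so $\deg$ is bounded below on $\Sigma$. Let $\Psi$ be a real $\partial\db$-closed $(n-1,n-1)$-form. Then
$$
\int_Xc(\beta)\wedge\Psi=\int_XP\wedge\Psi-C\int_X\gamma\wedge\Psi ,
$$
and $|\int_XP\wedge\Psi|$ is at most a constant depending on $\Psi$ times the mass of $P$. The finite-dimensional space $H^{1,1}_{BC}$ is dual to the Aeppli group $H_A^{n-1,n-1}$ \cite{Sch}. Hence $c$ is bounded on $\Sigma\cap\{\deg\le R\}$ for every $R$, and this set is compact.

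\medskip
\noindent{\em Step $2$: every irreducible component of $\Sigma$ that meets $T$ lies in $T$.}
Let $\Sigma_0$ be an irreducible component. The function $\deg$ comes from a real linear function on $W$, so it is pluriharmonic. By Step 1 it attains its minimum on $\Sigma_0$. By the maximum principle it is constant on $\Sigma_0$, and by Step 1 again $\Sigma_0$ is compact. The coordinates of $c$ are also pluriharmonic, so $c$ is constant on $\Sigma_0$. If $\Sigma_0$ meets $T$, this constant is zero.

\medskip
\noindent{\em Step $3$: construction of $T_0$ and $\alpha$.}
The components of $\Sigma$ form a locally finite family and $T$ is compact. So $Z=Z_1\cup\dots\cup Z_r$, where the $Z_i$ are compact irreducible analytic subsets of $\Pic^0(X)$ contained in $T$. Put $S=\sum_i(Z_i-Z_i)$, or $S=\{0\}$ if $Z$ is empty. By Remmert's theorem the sets
$$
S\subset S+S\subset S+S+S\subset\cdots
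$$
are compact, irreducible and analytic, so the sequence stabilizes. Its union $T_0$ is a compact connected complex subgroup of $\Pic^0(X)$ contained in $T$, and each $Z_i$ lies in a coset of $T_0$.

The subspace $V_0$ is rational and $j(V_0)$ is a complex subspace of $W$. Let $H$ be the complex vector space of closed holomorphic $1$-forms whose class lies in $V_0\otimes\C$. The map $H\to V_0$, $\zeta\mapsto[{\rm Re}\,\zeta]$, is onto by Lemma \ref{pic}. It is injective because pluriharmonic functions on $X$ are constant. Since $V_0$ is rational, the image of $H_1(X,\Z)$ in $H^*$ is a lattice. Let $A$ be the quotient and let $\alpha(x)$ be the functional $\zeta\mapsto\int_{x_0}^x\zeta$. Then $\alpha$ is holomorphic and $\alpha^*H^1(A,\R)=V_0$.
\end{proof}

\subsection{An elliptic operator on SKT manifolds}
Let $\omega$ be an SKT metric, let $\Lambda$ be the adjoint of $\omega\wedge$, and put $dv=\omega^n/n!$. We write $\mathcal A^{\bullet,q}=\bigoplus_p\mathcal A^{p,q}$ for smooth forms. We denote by $\mathcal A^+$ and $\mathcal A^-$ the parts of $\mathcal A^{\bullet,0}$ of even and odd degree. For $a\in V$ and $\varphi\in\mathcal A^{\bullet,0}$ set
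$$
B_a\varphi=\db_a\varphi+\partial\omega\wedge\varphi\in\mathcal A^{\bullet,1},\qquad
D_a\varphi=\partial_a\varphi+\Lambda B_a\varphi\in\mathcal A^{\bullet,0}.
$$
The operator $D_a$ splits into $D_a^\pm:\mathcal A^\pm\to\mathcal A^\mp$.

If $\chi,\chi'$ are forms whose components all have degree congruent to $k$ modulo $2$, let $Q(\chi,\chi')$ be the component of top degree of
$$
i^{k^2}\,\chi\wedge\overline{\chi'}\wedge e^\omega .
$$
The factor $i^{k^2}$ depends only on the parity of $k$, and $Q$ is Hermitian.

\begin{lemma}\label{HR}
Let $\theta,\theta'\in\mathcal A^{\bullet,0}$ and $\psi,\psi'\in\mathcal A^{\bullet,1}$ all have the same parity. Then
$$
Q(\theta+\psi,\theta'+\psi')=\big(\langle\theta+\Lambda\psi,\theta'+\Lambda\psi'\rangle-\langle\psi,\psi'\rangle\big)\,dv .
$$
\end{lemma}

\begin{proof}
For reasons of type, only components in the same space $\mathcal A^{p-1,0}\oplus\mathcal A^{p,1}$ can pair non-trivially. In that space write $\psi=\psi_0+\omega\wedge\sigma$, with $\psi_0$ primitive and $\sigma$ of type $(p-1,0)$. Put $m=n-p+1$. Then $\Lambda\psi=m\sigma$ and $|\psi|^2=|\psi_0|^2+m|\sigma|^2$. The form $\psi_0$ is $Q$-orthogonal to $\theta$ and to $\omega\wedge\sigma$. The pointwise Hodge--Riemann relations give
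$$
\begin{aligned}
Q(\theta,\theta)&=|\theta|^2dv, & Q(\omega\wedge\sigma,\theta)&=m\langle\sigma,\theta\rangle dv,\\
Q(\psi_0,\psi_0)&=-|\psi_0|^2dv, & Q(\omega\wedge\sigma,\omega\wedge\sigma)&=m(m-1)|\sigma|^2dv .
\end{aligned}
$$
Hence $Q(\theta+\psi,\theta+\psi)=(|\theta+m\sigma|^2-m|\sigma|^2-|\psi_0|^2)\,dv$, and the lemma follows by polarization.
\end{proof}

Put $h=\frac12(\partial\omega-\db\omega)$ and $\nabla_h=\nabla+h\wedge$. The $3$-form $h$ is imaginary, and it is closed because $\omega$ is SKT. Hence $\nabla_h^2=0$. If $\Phi$ has parity $\epsilon$, then
\begin{equation}\label{leib}
d(\Phi\wedge\overline{\Phi'})=\nabla_h\Phi\wedge\overline{\Phi'}+(-1)^\epsilon\,\Phi\wedge\overline{\nabla_h\Phi'},
\end{equation}
since $\nabla$ is unitary and the two terms containing $h$ cancel. Moreover, for $\varphi\in\mathcal A^{\bullet,0}$,
\begin{equation}\label{gauge}
\nabla_h(e^{\omega/2}\wedge\varphi)=e^{\omega/2}\wedge(\nabla\varphi+\partial\omega\wedge\varphi)=e^{\omega/2}\wedge(\partial_a\varphi+B_a\varphi).
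\end{equation}

\begin{prop}\label{dirac}
Let $a\in V$.
\begin{enumerate}
\item[1)] The operator $D_a^+$ is elliptic. Its symbol is homotopic, through elliptic symbols, to that of $\partial+\partial^*:\mathcal A^+\to\mathcal A^-$.
\item[2)] The formal adjoint of $D_a^+$ is $iD_a^-$.
\item[3)] If $\varphi\in\mathcal A^\pm$ and $D_a\varphi=0$, then $\nabla\varphi+\partial\omega\wedge\varphi=0$. In particular the component of $\varphi$ of lowest degree is a $\nabla$-closed holomorphic form with values in $L_a$.
\end{enumerate}
\end{prop}

\begin{proof}
For a real covector $\xi$, let $\varepsilon_\xi$ be exterior multiplication by $\xi^{1,0}$. On $(p,0)$-forms one has $\Lambda(\xi^{0,1}\wedge\varphi)=i\varepsilon_\xi^*\varphi$. So the symbol of $D_a$ is $\varepsilon_\xi+i\varepsilon_\xi^*$, while that of $\partial+\partial^*$ is $\varepsilon_\xi-\varepsilon_\xi^*$. Since $(\varepsilon_\xi+t\varepsilon_\xi^*)^2=t|\xi^{1,0}|^2$, a path from $i$ to $-1$ in $\C^*$ proves 1).

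Let $\varphi\in\mathcal A^+$ and $\varphi'\in\mathcal A^-$, and put $\Phi=e^{\omega/2}\wedge\varphi$, $\Phi'=e^{\omega/2}\wedge\varphi'$. By Lemma \ref{HR} and \eqref{gauge}, the $L^2$ products are
$$
(D_a\varphi,\varphi')=i\int_X\nabla_h\Phi\wedge\overline{\Phi'},\qquad
(\varphi,D_a\varphi')=\int_X\Phi\wedge\overline{\nabla_h\Phi'} .
$$
By \eqref{leib} we get $(D_a\varphi,\varphi')=-i(\varphi,D_a\varphi')$, which is 2).

Now let $\varphi$ have either parity. Formula \eqref{leib} with $\Phi'=\nabla_h\Phi$ gives $\int_X\nabla_h\Phi\wedge\overline{\nabla_h\Phi}=0$. By Lemma \ref{HR} and \eqref{gauge} this reads
$$
\|D_a\varphi\|^2=\|B_a\varphi\|^2 .
$$
So $D_a\varphi=0$ implies $B_a\varphi=0$, and then $\partial_a\varphi=D_a\varphi-\Lambda B_a\varphi=0$. Thus $\nabla\varphi+\partial\omega\wedge\varphi=0$. If $\varphi_p$ is the lowest component of $\varphi$, the part of degree $p+1$ of this equation is $\nabla\varphi_p=0$.
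\end{proof}

\section{Proof of Theorem \ref{todd}}

For $k\ge0$ define $\tau_k\in\bigwedge^kV^*=H^k(T,\R)$ by
$$
\tau_k(a_1,\dots,a_k)=\int_Xa_1\cup\dots\cup a_k\cup\Td(X).
$$
Note that $\tau_{2n}=\mu_X$. For integral $\lambda$ we have $D_{a+\lambda}=g_\lambda^{-1}D_a\,g_\lambda$. Hence the operators $D^+_a$ form an elliptic family over $T$, with an index $\Ind\in K^0(T)$.

\begin{lemma}\label{index}
The component of $\ch(\Ind)$ in $H^k(T,\R)$ is $\pm\tau_k$.
\end{lemma}

\begin{proof}
The bundles $L_a$, glued by the functions $g_\lambda$, form a line bundle $\mathcal P$ on $X\times T$. Its real Chern class is $\pm\sum_la^l\cup x_l$, where $x_1,\dots,x_b$ is the dual basis of $V^*=H^1(T,\R)$ (see \cite{Lus}). By Proposition \ref{dirac}, our family has the same symbol class as the Dolbeault operator of the conjugate manifold $\overline X$ twisted by $\mathcal P$. The index theorem for families \cite{AS} gives
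$$
\ch(\Ind)=\int_{\overline X}\Td(\overline X)\,e^{c_1(\mathcal P)} .
$$
We have $[\overline X]=(-1)^n[X]$ and $\Td_l(\overline X)=(-1)^l\Td_l(X)$. Expanding the exponential gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{todd}$]
Apply Proposition \ref{jump} to $\mathcal E=\bigoplus_{p=0}^n\Omega_X^p$, and let $Z$, $T_0$, $V_0$ and $\alpha$ be as there. If $a\notin Z$, then $D_a^+$ and $D_a^-$ are injective by part 3) of Proposition \ref{dirac}. By parts 1) and 2), $D_a^+$ is then invertible.

Let $e\in V^*$ vanish on $V_0$. As a class in $H^1(T,\R)$ it is pulled back from $T/T_0$, where the image of $Z$ is finite. So $e$ restricts to zero on an open neighbourhood $U$ of $Z$. Choose an open set $U'$ with $Z\subset U'$ and $\overline{U'}\subset U$. The family is invertible over the compact set $T\setminus U'$, so $\ch(\Ind)$ restricts to zero on $T\setminus\overline{U'}$. The open sets $U$ and $T\setminus\overline{U'}$ cover $T$, and therefore $e\cup\ch(\Ind)=0$. By Lemma \ref{index},
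\begin{equation}\label{key}
e\wedge\tau_k=0\qquad\mbox{for every $k$ and every $e\in V^*$ with $e|_{V_0}=0$.}
\end{equation}

Suppose that $V_0+{\rm span}_\R\langle a_1,\dots,a_k\rangle\neq V$. Choose $e\in V^*$ vanishing on this subspace and $a_0\in V$ with $e(a_0)=1$. Evaluating \eqref{key} on $(a_0,a_1,\dots,a_k)$ gives $\tau_k(a_1,\dots,a_k)=0$. Since $V_0=\alpha^*H^1(A,\R)$, the theorem follows.
\end{proof}

\section{Examples}

The first example shows that the SKT condition is needed in Theorem \ref{todd}. The second shows how the theorem applies when the cup form has linear factors.

\begin{ex}
Let $X$ be the twistor space of a conformally flat metric on the connected sum $M$ of $g\ge2$ copies of $S^1\times S^3$. Then $b_1(X)=g$ and
$$
\int_X\Td(X)=\tfrac12\big(\chi(M)+{\rm sign}(M)\big)=1-g\neq0 .
$$
The manifold $X$ is covered by rational curves with normal bundle $\mathcal O(1)^{\oplus2}$, so it has no non-zero holomorphic $1$-form. Hence the conclusion of Theorem \ref{todd} fails for $k=0$.
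\end{ex}

\begin{ex}
Let $X$ be an SKT manifold with the real cohomology ring of $C\times T^{2n-2}$, where $C$ is a curve of genus $g\ge2$. Then $K(X)=H_1(T^{2n-2},\R)$. By \eqref{key} the annihilator of $V_0$ lies in $K(X)$. So all of $H^1(C,\R)$ is pulled back from a complex torus by a holomorphic map, and $X$ has at least $g$ independent closed holomorphic $1$-forms.

More generally, Theorem \ref{todd} shows that an SKT manifold with $\mu_X\ne0$ has at least $\frac12b_1(X)-n$ independent closed holomorphic $1$-forms.
\end{ex}

\section{Proof of Theorem \ref{main}}

We use two known results. By Chiose \cite{Ch}, an SKT manifold that is bimeromorphic to a K\"ahler manifold is K\"ahler. By Ueno \cite[Theorem 10.9]{Ue}, an irreducible subvariety of a complex torus is of general type if and only if its stabilizer under translations is finite.

\begin{lemma}\label{stab}
Let $Y$ be an irreducible $n$-dimensional subvariety of a complex torus $A$, and let $[Y]\in H_{2n}(A,\R)=\bigwedge^{2n}H_1(A,\R)$ be its class. Then $\{e\in H_1(A,\R):e\wedge[Y]=0\}$ is the Lie algebra of the stabilizer of $Y$.
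\end{lemma}

\begin{proof}
View $e$ as a constant vector field on $A$. For a constant $(2n+1)$-form $\eta$, the value of $e\wedge[Y]$ on $\eta$ is $\int_Y\iota_e\eta$. This vanishes if $e$ is tangent to $Y$.

Conversely, let $\kappa$ be a flat K\"ahler form and take $\eta=\iota_{Je}\kappa^{n+1}$. On the regular part of $Y$, the form $\iota_e\eta$ is a non-zero constant multiple of $|e^\perp|^2\kappa^n$, where $e^\perp$ is the normal component of $e$. So $e\wedge[Y]=0$ forces $e$ to be tangent to $Y$. Its flow then preserves $Y$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Assume 1). By \eqref{key} with $k=2n$, the annihilator of $V_0=\alpha^*H^1(A,\R)$ lies in $K(X)$. So $V_0$ has codimension at most one in $V$. Since $\mu_X\neq0$, there are $2n-1$ classes in $V_0$ with non-zero product. Hence $d\alpha$ has real rank at least $2n-1$ at some point. As $\alpha$ is holomorphic, its complex rank there is $n$.

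Thus $\alpha$ is generically finite onto its image. By Stein factorization, $X$ is bimeromorphic to a space that is finite over a subvariety of a torus. Such a space is K\"ahler and has a K\"ahler resolution \cite{Va}. By Chiose's theorem $X$ is K\"ahler.

The map $\alpha$ factors through the Albanese map of $X$, which is therefore generically finite onto its image $Y$. Under the identification $H_1(X,\R)=H_1({\rm Alb}(X),\R)$, the cup form $\mu_X$ is a positive multiple of $[Y]$. By Lemma \ref{stab}, $K(X)$ is the Lie algebra of the stabilizer of $Y$. This stabilizer is a complex subgroup, so $\dim K(X)$ is even. Hence $K(X)=0$ and the stabilizer is finite. By Ueno's theorem $Y$ is of general type, and so is $X$. Being K\"ahler and Moishezon, $X$ is projective. This proves 2) and 3).

Condition 3) implies 2) by Ueno's theorem and Lemma \ref{stab}, and 2) trivially implies 1).
\end{proof}

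\begin{proof}[Proof of Corollary $\ref{cor}$]
Let $f:X\to M$ be a map of non-zero degree between closed oriented $2n$-manifolds, with $\mu_M\neq0$ and $K(M)=0$. The preimage under $f^*$ of a hyperplane of $H^1(X,\R)$ contains a hyperplane of $H^1(M,\R)$. So it contains $2n$ classes with non-zero product. Hence $\mu_X\ne0$ and $K(X)=0$. Together with Theorem \ref{main} this proves a).

For b), suppose that $T^{2n}\#N$ has an SKT structure. A connected finite cover of $N$ of degree at least two gives a finite cover $X=T^{2n}\#T^{2n}\#N'$, which is again SKT. Collapsing $N'$ gives a map of degree one to $M=T^{2n}\#T^{2n}$. We have $\mu_M=\mu_1+\mu_2$, where $\mu_1,\mu_2$ are the volume elements of two complementary subspaces of $H_1(M,\R)$. Splitting $e=e_1+e_2$ accordingly, we get
$$
e\wedge\mu_M=e_2\wedge\mu_1+e_1\wedge\mu_2 ,
$$
which is non-zero for $e\neq0$. So $K(M)=0$, and $X$ is projective by the first paragraph and Theorem \ref{main}.

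Let $V_1,V_2\subset H^1(X,\R)$ be the subspaces coming from the two tori, so that $V_1\cup V_2=0$. Write $\zeta_a$ for the holomorphic $1$-form whose real part represents $a$, and fix $0\ne a'\in V_2$. For $a\in V_1$, the $(2,0)$-part of $a\cup a'=0$ gives $\zeta_a\wedge\zeta_{a'}=0$. On a dense open set all these forms $\zeta_a$ are therefore multiples of $\zeta_{a'}$. So any three classes of $V_1$ have zero product. This is impossible, because a basis of $V_1$ has $2n\geq4$ elements and non-zero product.

In c) the cup form is $(\mu_1+\mu_2)\wedge e_0$, where $e_0$ is the class of the circle and $\mu_1,\mu_2$ now have degree $2n-1$. The same computation gives $K=\R e_0$. This contradicts the equivalence of 1) and 2) in Theorem \ref{main}.
\end{proof}

\section{Homotopy tori}

For a torus the index of the family is concentrated at one point, so the previous argument yields no $1$-form. It does give a lower bound for the kernel at that point.

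\begin{lemma}\label{acyclic}
If $H^*(X,L_a)=0$, then $D_a^+$ is invertible.
\end{lemma}

\begin{proof}
Every $\nabla_h$-closed form $\Phi$ is $\nabla_h$-exact. Indeed, its lowest component is $\nabla$-closed, hence equal to some $\nabla\Psi$, and subtracting $\nabla_h\Psi$ raises the lowest degree.

Let $\varphi\in\mathcal A^\pm$ satisfy $D_a\varphi=0$. By Proposition \ref{dirac} and \eqref{gauge}, the form $\Phi=e^{\omega/2}\wedge\varphi$ is $\nabla_h$-closed. So it is $\nabla_h$-exact, and \eqref{leib} gives $\int_X\Phi\wedge\overline\Phi=0$. By Lemma \ref{HR} this integral is a non-zero multiple of $\|\varphi\|^2$. Hence $D_a^+$ and $D_a^-$ are injective, and Proposition \ref{dirac} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{tori}$]
Here $T$ has dimension $2n$, and $H^*(X,L_a)=0$ for every $a\ne0$ in $T$. By Lemma \ref{acyclic} the family is invertible away from the origin. In particular $D_0^+$ has index zero, so $\ker D_0^+$ and $\ker D_0^-$ have the same dimension $\rho$.

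For small $a$, the operator $D_a^+$ followed by orthogonal projection is an isomorphism from $(\ker D_0^+)^\perp$ to $(\ker D_0^-)^\perp$, in the usual Sobolev completions. Splitting off this block leaves a continuous family of linear maps $\ker D_0^+\to\ker D_0^-$, invertible for $a\neq0$. Its restriction to a small sphere is the clutching function of a bundle $E$ of rank $\rho$ on $S^{2n}$. By excision, $\Ind$ is, up to sign, the pull-back of $[E]-\rho$ under the map $T\to S^{2n}$ that collapses the complement of a small ball.

If $\rho<n$, then $c_n(E)=0$ and so $\ch(\Ind)=0$. This contradicts Lemma \ref{index}, since $\tau_{2n}=\mu_X\neq0$. Hence $\rho\ge n$.

Finally, filter $\ker D_0^\pm$ by the degree of the lowest component. By Proposition \ref{dirac}, the graded piece of degree $p$ injects into the space of closed holomorphic $p$-forms. The theorem follows.
\end{proof}

\begin{ex}
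The construction of Blanchard and Sommese (see \cite{So,Cat2}) gives non-K\"ahler complex structures on $T^{4m+2}$ for $m\ge1$. The manifold $X$ is the quotient of a vector bundle $F=L^{\oplus2m}$ over an elliptic curve by a lattice of holomorphic sections, where $L$ has positive degree. The bundle $\Omega^p_X$ is an extension of the pull-backs of $\bigwedge^pF^*$ and $\bigwedge^{p-1}F^*$. So $X$ has no non-zero holomorphic form of degree $p\geq2$. By semicontinuity the same holds for every sufficiently small deformation of $X$, and by Theorem \ref{tori} none of these complex structures admits an SKT metric.
\end{ex}

\end{document}
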